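# Expand first: a short proof that indexed logic captures non-idempotent intersection types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard proved that the typings of one λ-term by a family of non-idempotent intersection types correspond, up to η, to proofs in an indexed logic LJ(I). We prove completeness by a single induction that never transforms an LJ(I) proof. The key fact is that the correspondence is *exact* for terms whose variables are fully applied. The untyped theorem follows from the typed one by a translation that involves no indices. Its original statement needs a small correction: we give a counterexample, prove the corrected statement, and prove the original conclusion in exactly the cases where it is true.

## 1. Previous work and what is new

Indexed linear logic, a logical presentation of the relational model, is due to Bucciarelli and Ehrhard [BE]. De Carvalho [dC] presented that model as a non-idempotent intersection type system. Grellois and Melliès [GM, Theorem 2] related an indexed sequent calculus to intersection types for βη-long normal terms. Their intersections are not taken up to permutation, and the indexed formulas are chosen to fit the derivation.

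Ehrhard [E, Theorems 2, 3, 5, 6] treats multiset types, arbitrary terms and *arbitrarily prescribed* formulas, in both the simply typed and the untyped calculus. His is the simplest proof of this result that I know. The later work of Breuvart and Olimpieri [BO] concerns a different, idempotent logic with subtyping.

The difficulty is that many formulas represent the same family of types, while the axiom of LJ(I) determines its conclusion uniquely. Ehrhard therefore constructs proofs converting one representation into another. This takes weakening, relocation, restriction and substitution lemmas for proofs, two corollaries of substitution, and a conversion theorem [E, Lemmas 1–6, Theorem 1]. Representation, conversion and completeness are then proved a second time for the untyped calculus.

The new points here are the following.

1. **No conversion of proofs is needed.** We expand the variables first, and let each variable dictate the formulas of its arguments. Two representations then have to be compared only at an atomic type, where they are equal. The six lemmas and the conversion theorem drop out.
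2. **The conclusion is stronger.** The term of the resulting proof is one explicit η-expansion, independent of the formulas and the typings.
3. **The untyped logic is the typed logic over one atom.** So the untyped case needs no further argument about indices.
4. **A correction.** The description of the proof term in [E, Theorem 6] is false in general. We repair it and determine exactly when it holds.

From [E] I keep the representation lemma, the soundness induction and the splitting of indices at an application. All three are proved below. Restricting comparisons to atoms is in the spirit of the atomic axioms of [BE, GM]. The "some/every" form of the induction is that of bidirectional type checking [PT], and the translation in §4 is modelled on the embeddings and projections of Scott's $D_\infty$ [S]. No result of these papers is assumed.

## 2. Definitions and the main theorem

### Intersection types

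Each atom $\alpha$ has a given set $⟦\alpha⟧$, and $⟦\sigma\Rightarrow\tau⟧=\mathcal M(⟦\sigma⟧)\times⟦\tau⟧$, where $\mathcal M$ denotes finite multisets. Until §4, variables carry simple types and all terms are well typed.

A *typing* is a derivable judgment $\Phi\rhd M:a$. Here $a\in⟦\tau⟧$ for $M$ of type $\tau$, and $\Phi$ is a finite multiset of pairs $x:c$, with $c\in⟦\sigma⟧$ for $x$ of type $\sigma$. For a multiset $m$, write $x:m$ for $[x:c\mid c\in m]$. The rules are

$$
\frac{}{[x:a]\rhd x:a}\qquad
\frac{\Phi+x:m\rhd M:b}{\Phi\rhd\lambda x.M:(m,b)}\qquad
\frac{\Phi\rhd Q:([a_l\mid l\in L],b)\qquad(\Psi_l\rhd P:a_l)_{l\in L}}{\Phi+\sum_{l\in L}\Psi_l\rhd QP:b}
$$

where $x$ does not occur in $\Phi$ in the second rule, and $L$ is finite. This is the system of [E] with empty declarations omitted. Only free variables of a term occur in the contexts of its typings.

### Formulas

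Fix a countably infinite set $I$. A formula $A$ has a simple type $\sigma$ and a domain $d(A)\subseteq I$, and it *represents* a family $\langle A\rangle\in⟦\sigma⟧^{d(A)}$. For a map $u:d(A)\to J$ with finite fibres, put
$$\langle A^u\rangle_j=[\langle A\rangle_k\mid u(k)=j].$$
Formulas are generated as follows.

* For $J\subseteq I$ and $f:J\to⟦\alpha⟧$, the formula $\alpha[f]$ has type $\alpha$ and domain $J$, and represents $f$.
* If $A,B$ have types $\sigma,\tau$ and $u:d(A)\to d(B)$ has finite fibres, then $A\Rightarrow_uB$ has type $\sigma\Rightarrow\tau$ and domain $d(B)$, and represents $(\langle A^u\rangle_j,\langle B\rangle_j)_j$.

Restriction to a subset $K$ of the domain, and relocation along a bijection $w$ defined on the domain, are given by

$$
\begin{aligned}
\alpha[f]|_K&=\alpha[f|_K], & (A\Rightarrow_uB)|_K&=A|_{L}\Rightarrow_{u|_L}B|_K\quad(L=u^{-1}K),\\
w_*\alpha[f]&=\alpha[f\circ w^{-1}], & w_*(A\Rightarrow_uB)&=A\Rightarrow_{w\circ u}w_*B.
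\end{aligned}
$$

Thus $C|_K$ and $w_*C$ have the type of $C$, and represent $\langle C\rangle|_K$ and $\langle C\rangle\circ w^{-1}$.

### The logic LJ(I)

A *context over* $J$ is a list $\Gamma=(x_i:A_i^{u_i})_{i=1}^n$. The $x_i$ are distinct, $A_i$ has the type of $x_i$, and $u_i:d(A_i)\to J$ has finite fibres. For $d(B)=J$, we write $\Gamma\vdash M:B$ when the sequent $A_1^{u_1},\dots,A_n^{u_n}\vdash B$ has a proof with underlying term $M$. The rules are:

* **Axiom.** $\Gamma\vdash x_i:(u_i)_*A_i$, if $u_i$ is bijective and all other hypotheses have empty domain.
* **Introduction.** From $\Gamma,x:A^u\vdash M:B$ infer $\Gamma\vdash\lambda x.M:A\Rightarrow_uB$.
* **Elimination.** From $\Delta\vdash Q:A\Rightarrow_uB$ and $\Theta\vdash P:A$ infer $\Gamma\vdash QP:B$, if $(\Delta,\Theta)$ is a $u$-splitting of $\Gamma$.

A *$u$-splitting* is given by partitions $d(A_i)=K_i\sqcup L_i$ and maps $v_i:L_i\to d(A)$ with $u\circ v_i=u_i|_{L_i}$, by setting
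$$\Delta=\big(x_i:(A_i|_{K_i})^{u_i|_{K_i}}\big)_i,\qquad \Theta=\big(x_i:(A_i|_{L_i})^{v_i}\big)_i.$$
The $v_i$ automatically have finite fibres.

For use in §4, we also allow constants $\Omega$ of atomic type. They have no typing rule, and they have the axiom $\Gamma\vdash\Omega:\alpha[\emptyset]$ for $\Gamma$ over $\emptyset$. A proof whose term contains no $\Omega$ does not use this axiom, so it is a proof in Ehrhard's simply typed logic.

### Tokens

Call a pair $(i,k)$ with $k\in d(A_i)$ a *token* of $\Gamma$, with *position* $u_i(k)$ and *label* $x_i:\langle A_i\rangle_k$. Let $\Gamma_j$ be the multiset of labels at position $j$, so that $\Gamma_j=\sum_i x_i:\langle A_i^{u_i}\rangle_j$.

A $u$-splitting is exactly a choice, for every $j$ and every token at $j$, either to keep it at $j$ in $\Delta$ or to move it to a position $l\in u^{-1}(j)$ in $\Theta$. Labels do not change, so
$$\Gamma_j=\Delta_j+\sum_{u(l)=j}\Theta_l.\tag{1}$$

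Write $\Gamma\models M:B$ if $\Gamma_j\rhd M:\langle B\rangle_j$ for every $j\in J$.

### Saturated terms

*Neutral* terms $N$ and *saturated* terms $S$ are the well-typed terms generated by
$$N::=x\mid N\,S,\qquad\qquad S::=N\ \text{(of atomic type)}\mid\lambda x.S\mid S\,S\mid\Omega .$$
In a saturated term every variable is applied to all its arguments. β-redexes are allowed.

For $x$ of type $\sigma_1\Rightarrow\dots\Rightarrow\sigma_p\Rightarrow\alpha$, define by induction on the type
$$\hat x=\lambda y_1\dots y_p.\;x\,\hat y_1\cdots\hat y_p\qquad(y_i\text{ fresh, of type }\sigma_i).$$
Let $\hat M$ be $M$ with each variable occurrence $x$ replaced by $\hat x$. Then $\hat M$ is saturated and is obtained from $M$ by η-expansions.

**Theorem 1.** *Let $M$ be a term of type $\tau$, let $\Gamma$ be a context over $J$ declaring its free variables, and let $B$ be a formula of type $\tau$ and domain $J$.*

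1. *If $\Gamma\vdash M:B$, then $\Gamma\models M:B$.*
2. *If $M$ is saturated, the converse holds.*
3. *For every $M$: $\ \Gamma\models M:B$ if and only if $\Gamma\vdash\hat M:B$.*

Part 1 is Ehrhard's soundness theorem [E, Theorem 2]. Part 3 implies his completeness theorem [E, Theorem 3], which asks for a proof whose term is η-equivalent to $M$. The set $J$ may be infinite.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $\sigma$ be a simple type and $J\subseteq I$.*

1. *Every family in $⟦\sigma⟧^J$ is $\langle A\rangle$ for some $A$ of type $\sigma$.*
2. *Every family in $\mathcal M(⟦\sigma⟧)^J$ is $\langle A^u\rangle$ for some $A$ of type $\sigma$ and some $u$.*

*Proof.* For a fixed $\sigma$, statement 1 implies statement 2. Indeed, write the $j$-th multiset as $[a_{j,1},\dots,a_{j,n_j}]$ and identify the countable set of pairs $(j,r)$ with a subset of $I$. Let $A$ represent $(a_{j,r})$ and put $u(j,r)=j$.

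Statement 1 is immediate for atoms. For $\sigma\Rightarrow\tau$ it follows, by induction, from statement 2 for $\sigma$ and statement 1 for $\tau$. ∎

**Proposition 3.** *Let $M$ have type $\tau$, let $\Gamma$ be a context over $J$ declaring its free variables, and suppose that $\Gamma_j\rhd M:b_j$ for all $j\in J$.*

* *(a) If $M$ is neutral, then $\Gamma\vdash M:B$ for **some** $B$ of type $\tau$ representing $b=(b_j)_j$.*
* *(b) If $M$ is saturated, then $\Gamma\vdash M:B$ for **every** such $B$.*

*Proof.* By induction on the grammar of neutral and saturated terms.

*A variable $x_i$.* We have $\Gamma_j=[x_i:b_j]$ for all $j$. Hence $u_i$ is bijective, the other hypotheses have empty domain, and $(u_i)_*A_i$ represents $b$. The axiom gives (a).

*A neutral term of atomic type $\alpha$.* The only formula of type $\alpha$ representing $b$ is $\alpha[b]$. So (a) gives (b).

*The constant $\Omega$.* It has no typing, so $J=\emptyset$ and its axiom applies.

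*An abstraction $\lambda x.S$.* The given formula has an arrow type, so it is of the form $A\Rightarrow_uC$. The typings of $\lambda x.S$ have the premises $\Gamma_j+x:\langle A^u\rangle_j\rhd S:\langle C\rangle_j$. By induction $\Gamma,x:A^u\vdash S:C$. Apply introduction.

*An application $QP$.* Here $P$ is saturated, and $Q$ is neutral in case (a) and saturated in case (b). For each $j$ choose a derivation of $\Gamma_j\rhd QP:b_j$. Its last rule has a left premise $\Phi_j\rhd Q:(m_j,b_j)$, and one right premise for each element of $m_j$, counted with multiplicity. Among the tokens at $j$, keep a set whose labels form $\Phi_j$. This defines a context $\Delta$ with $\Delta_j=\Phi_j$.

We next obtain
$$\Delta\vdash Q:A\Rightarrow_uB,\qquad\text{with }\langle A^u\rangle_j=m_j\text{ and }\langle B\rangle_j=b_j\text{ for all }j.$$
In case (a), the induction hypothesis supplies $A$, $u$ and $B$. In case (b), $B$ is given; we choose $A$ and $u$ by Lemma 2 and apply the induction hypothesis.

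Since $m_j=[\langle A\rangle_l\mid u(l)=j]$, the right premises at $j$ can be indexed as $\Psi_l\rhd P:\langle A\rangle_l$ for $l\in u^{-1}(j)$. The labels of the remaining tokens at $j$ form $\sum_{u(l)=j}\Psi_l$. Move these tokens so that position $l$ receives the labels $\Psi_l$. This completes a $u$-splitting $(\Delta,\Theta)$ with $\Theta_l=\Psi_l$ for all $l\in d(A)$. Statement (b) for $P$ gives $\Theta\vdash P:A$. Apply elimination. ∎

**Proof of Theorem 1.**

*Part 1.* Use induction on the proof, and fix $j\in J$. For an axiom, $\Gamma_j=[x_i:\langle B\rangle_j]$. The axiom for $\Omega$ has no $j$ to consider. For an introduction, $(\Gamma,x:A^u)_j=\Gamma_j+x:\langle A^u\rangle_j$, so the abstraction rule applies. For an elimination, apply the application rule to the left premise at $j$ and the right premise at each $l\in u^{-1}(j)$. By (1), the resulting context is $\Gamma_j$.

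*Part 2* is Proposition 3(b).

*Part 3.* Let $y$ not be free in $Q$. A derivation of $\Phi\rhd\lambda y.Qy:(m,b)$ consists exactly of a derivation of $\Phi\rhd Q:(m,b)$, the axioms $[y:a]\rhd y:a$ for $a\in m$, one application and one abstraction. So $Q$ and $\lambda y.Qy$ have the same typings. The typings of a compound term are determined by those of its immediate subterms, so $M$ and $\hat M$ have the same typings. Apply parts 1 and 2 to $\hat M$. ∎

Ehrhard's conversion theorem is now the special case $M=x$: if $A$ and $B$ have the same type and represent the same family, then $x:A^{\mathrm{id}}\vdash\hat x:B$.

## 4. The untyped calculus

### The setting

Let $R_\infty$ be the least set containing every sequence $(m_1,m_2,\dots)$ of finite multisets of its elements in which almost all $m_i$ are empty. Prefixing a multiset to a sequence identifies $\mathcal M(R_\infty)\times R_\infty$ with $R_\infty$. The sequence $e$ of empty multisets satisfies $e=([\,],e)$.

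Pure terms, possibly containing $\Omega$, are typed by the three rules of §2 with types in $R_\infty$. The relation $\models$ is defined as before.

Ehrhard's untyped formulas are built with $\Rightarrow_u$ from formulas $\varepsilon_J$, which represent the constant family $(e)_{j\in J}$. His rules are those of §2, with $\Omega$ proving $\varepsilon_\emptyset$. **This is the logic of §2 over a single atom $\varepsilon$ with $⟦\varepsilon⟧=\{e\}$.** The pure term of a proof is the erasure of its typed term.

For $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_p\Rightarrow\varepsilon$, the identification above gives
$$⟦\sigma⟧=\{(m_1,\dots,m_p,[\,],[\,],\dots)\mid m_i\in\mathcal M(⟦\sigma_i⟧)\}\subseteq R_\infty.\tag{2}$$
Put $\ell(\sigma)=p$, and $\ell(B)=\ell(\sigma)$ for a formula $B$ of type $\sigma$.

Call a term *null* if it equals $\Omega$ in the congruence generated by $\lambda x.\Omega=\Omega$ and $\Omega P=\Omega$. The sets $\mathcal H(x)$ are the least sets such that
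$$\lambda y_1\dots y_q.\;x\,M_1\cdots M_r\,O_1\cdots O_s\in\mathcal H(x)$$
whenever $x,y_1,\dots,y_q$ are distinct, $r\le q$, each $M_i\in\mathcal H(y_i)$, and each $O_i$ is null. The sets $\mathcal H_\Omega(M)$ are the least sets such that:

* every null term is in $\mathcal H_\Omega(M)$, and $\mathcal H(x)\subseteq\mathcal H_\Omega(x)$;
* if $Q'\in\mathcal H_\Omega(Q)$, then $\lambda y.Q'\in\mathcal H_\Omega(\lambda y.Q)$;
* if $Q'\in\mathcal H_\Omega(Q)$ and $P'\in\mathcal H_\Omega(P)$, then $Q'P'\in\mathcal H_\Omega(QP)$.

*Conventions on $\Omega$.* The axiom for $\Omega$ allows hypotheses of empty domain, as the use of weakening in [E] requires. In $\mathcal H(x)$, [E] prints $\Omega$ where we write $O_i$. That matches the rule of [E, §5], under which $\Omega$ proves every formula of empty domain. Our proofs also cover that reading: allow $\Omega$ at all simple types, and put $T_\tau(\Omega)=\Omega$ below.

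### The statement

Theorem 6 of [E] asserts that if $J$ is finite and $\Gamma\models M:B$, then $\Gamma\vdash M':B$ for some $M'\in\mathcal H_\Omega(M)$. This fails for
$$M=\lambda x.\lambda y.x,\qquad B=\varepsilon_{\{j\}}\Rightarrow_{\mathrm{id}}\varepsilon_{\{j\}}.$$
The term $M$ has the type $([e],([\,],e))=([e],e)=\langle B\rangle_j$. But every non-null member of $\mathcal H_\Omega(M)$ begins with two abstractions, whereas $B$ has only one arrow. Null terms prove only formulas of empty domain, as shown in §5. The gap in [E] is the inference that $B$ is an implication because each $\langle B\rangle_j$ is a pair.

The repair is to allow for abstractions what $x\Omega\in\mathcal H(x)$ already allows for variables. Define $\mathcal H^+(M)$ by the clauses of $\mathcal H_\Omega(M)$ and one more:

* if $Q'\in\mathcal H^+(Q)$, then $(\lambda y.Q')\,\Omega\in\mathcal H^+(\lambda y.Q)$.

To say when this clause is needed, count the unapplied leading abstractions:
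$$\mathrm{ar}(x)=\mathrm{ar}(\Omega)=0,\qquad \mathrm{ar}(\lambda y.Q)=\mathrm{ar}(Q)+1,\qquad \mathrm{ar}(QP)=\max(\mathrm{ar}(Q)-1,0).$$

**Theorem 4.** *Let $M$ be a pure term, let $\Gamma$ be a context over $J$ declaring its free variables, and let $d(B)=J$.*

1. *If $\Gamma\vdash M:B$, then $\Gamma\models M:B$.*
2. *If $J$ is finite and $\Gamma\models M:B$, then $\Gamma\vdash M':B$ for some $M'\in\mathcal H^+(M)$.*
3. *Under the hypotheses of part 2, $M'$ can be taken in $\mathcal H_\Omega(M)$ if and only if $J=\emptyset$ or $\mathrm{ar}(M)\le\ell(B)$.*

Part 1 is [E, Theorem 5]. It follows from Theorem 1(1) by erasing simple types. Part 3 is proved in §5.

### Proof of part 2

We translate $M$ into a saturated, simply typed term and apply Theorem 1(2).

**A type for all arguments.** Put $\rho_0=\varepsilon$ and $\rho_{n+1}=\rho_n\Rightarrow\rho_n$. Since $e=([\,],e)$, we have $⟦\rho_0⟧\subseteq⟦\rho_1⟧$, so by induction the sets $⟦\rho_n⟧$ increase. Their union contains $e$ and is closed under forming pairs $(m,a)$. It is therefore $R_\infty$.

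Choose a derivation of $\Gamma_j\rhd M:\langle B\rangle_j$ for each $j\in J$. Since $J$ is finite, some $⟦\rho_n⟧$ contains every type assigned to a term in these derivations. Take such an $n$ that is at least the number of abstractions in $M$, and put $\rho=\rho_n$.

**The translation.** For a pure term $Q$ whose free variables have been given simple types, we define a saturated term $T_\tau(Q)$ of type $\tau$. In the first two lines below:

* $\tau=\tau_1\Rightarrow\dots\Rightarrow\tau_q\Rightarrow\varepsilon$, and the $y_i$ are fresh variables of types $\tau_i$;
* $x$ has type $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_p\Rightarrow\varepsilon$, and $r=\min(p,q)$.

$$
\begin{aligned}
T_\tau(\Omega)&=\lambda y_1\dots y_q.\,\Omega,\\
T_\tau(x)&=\lambda y_1\dots y_q.\;x\;T_{\sigma_1}(y_1)\cdots T_{\sigma_r}(y_r)\;T_{\sigma_{r+1}}(\Omega)\cdots T_{\sigma_p}(\Omega),\\
T_\tau(QP)&=T_{\rho\Rightarrow\tau}(Q)\;T_\rho(P),\\
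T_{\sigma\Rightarrow\tau}(\lambda y.Q)&=\lambda y.T_\tau(Q)\qquad(y\text{ gets type }\sigma),\\
T_\varepsilon(\lambda y.Q)&=(\lambda y.T_\varepsilon(Q))\,\Omega\qquad(y\text{ gets type }\varepsilon).
\end{aligned}
$$

The second line is a recursion on the total size of $\sigma$ and $\tau$. The last three are a recursion on the term. Line by line, the erasure of $T_\tau(x)$ lies in $\mathcal H(x)$, and that of $T_\tau(Q)$ lies in $\mathcal H^+(Q)$.

**Typings are preserved.** Say that $\Phi\rhd Q:a$ *fits* $\tau$ if $a\in⟦\tau⟧$ and, for every $x:c$ in $\Phi$ with $x$ of type $\sigma$, we have $c\in⟦\sigma⟧$. We claim that if such a judgment is an axiom or occurs in a chosen derivation, then $\Phi\rhd T_\tau(Q):a$ holds in the simply typed system.

For an axiom $[x:a]\rhd x:a$, use induction on the total size of $\sigma$ and $\tau$. By (2), $a=(m_1,\dots,m_r,[\,],\dots)$, with every element $c$ of $m_i$ in $⟦\sigma_i⟧\cap⟦\tau_i⟧$. By induction, $[y_i:c]\rhd T_{\sigma_i}(y_i):c$. Apply $x:a$ to its $p$ arguments; the last $p-r$ need no premises. This gives the type $e$ in the context $[x:a]+\sum_{i\le r}y_i:m_i$. Abstracting the $q$ variables gives the type $a$.

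For the other rules, use induction on the derivation.

* *Application.* The argument types lie in $⟦\rho⟧$, so the left premise fits $\rho\Rightarrow\tau$ and the right premises fit $\rho$. Apply the induction hypothesis and the same rule.
* *Abstraction, fitting $\sigma\Rightarrow\tau$.* The premise fits $\tau$ once $y$ has type $\sigma$. Apply the induction hypothesis and the same rule.
* *Abstraction, fitting $\varepsilon$.* Here $a=e=([\,],e)$, so the judgment also fits $\varepsilon\Rightarrow\varepsilon$. The previous case gives $\Phi\rhd\lambda y.T_\varepsilon(Q):([\,],e)$. Applying this term to $\Omega$ needs no further premise and gives the type $e$.

**Conclusion.** Give each $x_i$ the simple type of $A_i$, and let $\tau$ be the type of $B$. Each judgment $\Gamma_j\rhd M:\langle B\rangle_j$ fits $\tau$. Hence $\Gamma\models T_\tau(M):B$, and Theorem 1(2) gives $\Gamma\vdash T_\tau(M):B$. ∎

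## 5. When the uncorrected statement holds

This section proves Theorem 4(3). It is not used in the proofs above.

*Sufficiency.* Let $\tau$ be the type of $B$. If $J=\emptyset$, then $\Gamma\models T_\tau(\Omega):B$ holds vacuously. Theorem 1(2) gives a proof with this null term.

If $\mathrm{ar}(M)\le\ell(B)$, then every call $T_\theta(Q)$ on a subterm $Q$ made in computing $T_\tau(M)$ satisfies $\mathrm{ar}(Q)\le\ell(\theta)$. Indeed:

* passing under an abstraction lowers both sides by one;
* passing to the function part of an application raises the right side by one and the left side by at most one;
* every argument $P$ has $\mathrm{ar}(P)\le n=\ell(\rho)$.

So the last line of the definition of $T$ is never used, and the erasure of $T_\tau(M)$ lies in $\mathcal H_\Omega(M)$.

*Necessity.* The equations defining null terms preserve the leftmost leaf of a term, so that leaf is $\Omega$ in every null term. A typing derivation must type the leftmost leaf, so null terms have no typing. By Theorem 4(1), they prove only formulas of empty domain.

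Now let $J\ne\emptyset$ and $\Gamma\vdash M':B$ with $M'\in\mathcal H_\Omega(M)$. Then $M'$ is not null. We show that $\mathrm{ar}(M)\le\ell(B)$ by induction on $M$. This is trivial for variables and $\Omega$.

If $M=\lambda y.Q$, then $M'=\lambda y.Q'$ with $Q'\in\mathcal H_\Omega(Q)$. So $B=A\Rightarrow_uC$, where $Q'$ proves $C$ and $d(C)=J$. By induction $\mathrm{ar}(Q)\le\ell(C)=\ell(B)-1$.

If $M=QP$, then $M'=Q'P'$ with $Q'\in\mathcal H_\Omega(Q)$. The term $Q'$ proves some $A\Rightarrow_uB$, which has domain $J$. By induction $\mathrm{ar}(Q)\le\ell(B)+1$.

In both cases $\mathrm{ar}(M)\le\ell(B)$. ∎
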